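\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Corol}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\QA}{Q_{\rm A}}
\newcommand{\QH}{Q_{\rm HPV}}
\newcommand{\oP}{o_{\rm P}}
\newcommand{\OP}{O_{\rm P}}
\newcommand{\tod}{\stackrel{\mathcal D}{\to}}
\newcommand{\tr}{\operatorname{tr}}

\title{Testing for Weakly Identified Principal Directions:\\
a Proof without Eigenvector Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit two Gaussian tests of the hypothesis that a given vector is the leading eigenvector of a single-spiked covariance matrix. Paindaveine, Remy and Verdebout proved that the Hallin--Paindaveine--Verdebout statistic keeps its chi-square null limit however fast the spike vanishes, while Anderson's statistic has a non-standard limit for spikes of order $1/\sqrt n$ or less. Their proof goes through the limit laws of the sample eigenvalues and eigenvectors in four regimes. We give a short proof that needs none of these laws. By Pythagoras' theorem, the two statistics differ, to first order, by the square of one scalar, which compares the largest sample eigenvalue with the sample variance in the hypothesized direction. This scalar is negligible for spikes of larger order than $1/\sqrt n$, and otherwise its limit follows from the continuous mapping theorem. The decomposition also proves that Anderson's test then overrejects in every dimension and at every level. The method carries over to local alternatives and to elliptical distributions.
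\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic question in Principal Component Analysis is whether the leading unit eigenvector $\theta_1$ of a $p\times p$ covariance matrix, $p\ge2$, agrees up to sign with a prescribed unit vector $\theta_1^0$. Given a Gaussian sample $X_{n1},\ldots,X_{nn}$ with $n>p$, let $S_n=n^{-1}\sum_i(X_{ni}-\bar X_n)(X_{ni}-\bar X_n)'$ have eigenvalues $\hat\lambda_1\ge\cdots\ge\hat\lambda_p>0$ and orthonormal eigenvectors $\hat\theta_1,\ldots,\hat\theta_p$. The tests of \citet{And63} and of \citet{HPV10} use, respectively,
\[
\QA=n\big(\hat\lambda_1\,\theta_1^{0\prime}S_n^{-1}\theta_1^0+\hat\lambda_1^{-1}\theta_1^{0\prime}S_n\theta_1^0-2\big)
\quad\text{and}\quad
\QH=\frac n{\hat\lambda_1}\sum_{j=2}^p\frac{(\tilde\theta_j'S_n\theta_1^0)^2}{\hat\lambda_j},
\]
where $\theta_1^0,\tilde\theta_2,\ldots,\tilde\theta_p$ is the orthonormal basis that the Gram--Schmidt process produces from $\theta_1^0,\hat\theta_2,\ldots,\hat\theta_p$. At nominal level $\alpha$, each statistic is compared with the quantile $\chi^2_{p-1,1-\alpha}$.

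For a fixed covariance matrix with a simple largest eigenvalue, the two tests are asymptotically equivalent under the null hypothesis. \citet{PRV}, hereafter PRV, discovered that this breaks down near sphericity. They took the covariance matrix to be
\begin{equation}
\label{model}
\Sigma_n=\sigma_n^2(I_p+r_nv\,\theta_1\theta_1'),
\end{equation}
with $v>0$ and $(r_n)$ positive and bounded, and distinguished four regimes:
\[
\text{(i) } r_n\equiv1;\qquad
\text{(ii) } r_n\to0,\ \sqrt n\,r_n\to\infty;\qquad
\text{(iii) } r_n=1/\sqrt n;\qquad
\text{(iv) } \sqrt n\,r_n\to0.
\]
Their main result, made up of their Theorems 3.1 and 3.2, is that the null limit of $\QH$ is always $\chi^2_{p-1}$, whereas that of $\QA$ is $\chi^2_{p-1}$ in (i)--(ii) and is a functional of a Gaussian symmetric matrix in (iii)--(iv).

The proof in PRV, which is the only one we know of, has three stages. The joint limit of the sample eigenvalues is found in each regime from rescaled characteristic polynomials (their Lemma~2.2). Rates and limits for the blocks of the sample eigenvector matrix are then found in each regime, with the help of a cofactor representation (their Lemmas~2.3 and~A.1). Finally, the two sets of limits are shown to hold jointly and are substituted in $\QA$. In later work, \citet{PRVsign} built sign tests that remain valid under weak identifiability, and \citet{DLH} used Schur complements to study eigenvector estimation and multiplicity testing at critical eigenvalue gaps in growing dimension.

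The purpose of this paper is to remove all three stages. We compare $\QA$ directly with $\QH$, through the residual $(\hat\lambda_1I_p-S_n)\theta_1^0$. Up to asymptotically equal factors, $\QA$ is the squared length of this vector and $\QH$ is the squared length of its part orthogonal to $\theta_1^0$. What is left to study is the single coordinate $\hat\lambda_1-\theta_1^{0\prime}S_n\theta_1^0$, and no sample eigenvector remains when limits are taken. Besides the i.i.d.\ central limit theorem, Slutsky's lemma and the continuous mapping theorem, the proof uses only Weyl's inequality: the $j$th largest eigenvalues of two symmetric matrices $A$ and $B$ differ by at most the operator norm of $A-B$.

The ingredients have classical sources. The spectral expression of $\QA$ appears in \citet{HPV10} and in PRV, and our treatment of $\QH$ alone is in substance that of PRV. Splitting a residual at the Rayleigh quotient is standard in numerical linear algebra, and inequality~(\ref{gap}) below is a variant of the Temple--Kato bound; see \citet{Kato} and \citet{Parlett}. The idea of deriving limit theorems for random eigenvalues from deterministic inequalities is found in \citet{ET}. Our contribution is the decomposition of $\QA$ and the proof that it yields.

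Section~\ref{sec:prelim} states two elementary lemmas, and Section~\ref{sec:null} states the main theorem and its consequences for the size of Anderson's test. Sections~\ref{sec:nonnull} and~\ref{sec:ell} apply the same lemmas to local alternatives and to elliptical data, and Section~\ref{sec:wrap} concludes. Proofs are collected in the appendix. The whole proof of the main theorem consists of identity~(\ref{pyth}), Appendix~\ref{app:A} and the first proof in Appendix~\ref{app:B}.

\section{Preliminary results}
\label{sec:prelim}

Neither statistic changes when the data are translated or rescaled, or when one orthogonal transformation is applied to both the data and $\theta_1^0$. We therefore take the mean to be zero, $\sigma_n=1$ and $\theta_1^0=e:=(1,0,\ldots,0)'$. We write
\[
\Pi:=I_p-ee',\qquad \lambda_n:=1+r_nv,\qquad t_n:=\sqrt n\,r_nv .
\]
Thus $t_n\to\infty$ in regimes (i)--(ii), $t_n=v$ in regime (iii), and $t_n\to0$ in regime (iv).

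Let $H$ be any symmetric matrix, with eigenvalues $\ell_1\ge\cdots\ge\ell_p$ and orthonormal eigenvectors $w_j=(w_{j1},\ldots,w_{jp})'$. Then
\[
\sum_{j=2}^p(\ell_1-\ell_j)w_{j1}\,w_j=(\ell_1I_p-H)e=(\ell_1-H_{11})e-\Pi He .
\]
Taking the inner product with $e$, and taking the squared norm, we get
\begin{equation}
\label{pyth}
\sum_{j=2}^p(\ell_1-\ell_j)w_{j1}^2=\ell_1-H_{11},
\qquad
\sum_{j=2}^p(\ell_1-\ell_j)^2w_{j1}^2=\|\Pi He\|^2+(\ell_1-H_{11})^2 .
\end{equation}
For $H=\sqrt n\,S_n$, the right-hand sides involve only
\[
b_n:=\sqrt n\,\Pi S_ne
\qquad\text{and}\qquad
d_n:=\sqrt n\,(\hat\lambda_1-e'S_ne)\ge0 .
\]
The first lemma, which is deterministic, says that these two quantities control both statistics.

\begin{Lem}
\label{lem:det}
We have
\begin{equation}
\label{sandwich}
\frac{\|b_n\|^2}{\hat\lambda_1\hat\lambda_2}\le\QH\le\frac{\|b_n\|^2}{\hat\lambda_1\hat\lambda_p},
\qquad
\frac{\|b_n\|^2+d_n^2}{\hat\lambda_1\hat\lambda_2}\le\QA\le\frac{\|b_n\|^2+d_n^2}{\hat\lambda_1\hat\lambda_p},
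\end{equation}
and
\begin{equation}
\label{gap}
\sqrt n\,(\hat\lambda_1-\hat\lambda_2)\,d_n\le\|b_n\|^2+d_n^2 .
\end{equation}
\end{Lem}

The second lemma is the only probabilistic input. Throughout, $Z$ is a symmetric $p\times p$ matrix whose entries $Z_{jk}$, $j\le k$, are independent centered normal variables, with variance $2$ if $j=k$ and variance $1$ otherwise. This is the matrix denoted by $\mathbf Z$ in PRV. Put
\[
Z_n:=\sqrt n\,(\Sigma_n^{-1/2}S_n\Sigma_n^{-1/2}-I_p),
\qquad
E_n:=\sqrt n\,(S_n-\Sigma_n)=\Sigma_n^{1/2}Z_n\Sigma_n^{1/2}.
\]

\begin{Lem}
\label{lem:clt}
Consider the Gaussian model~(\ref{model}), where $\theta_1$ may depend on $n$. Then $Z_n\tod Z$ and $E_n=\OP(1)$. Moreover, $\hat\lambda_1=\lambda_n+\OP(n^{-1/2})$ and $\hat\lambda_j=1+\OP(n^{-1/2})$ for $j\ge2$.
\end{Lem}

\section{Null results}
\label{sec:null}

For $t\ge0$, let $\ell_1(t)\ge\cdots\ge\ell_p(t)$ be the eigenvalues of $Z+t\,ee'$, with orthonormal eigenvectors $w_j(t)$. Set
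\[
U:=\|\Pi Ze\|^2=\sum_{j=2}^pZ_{j1}^2\sim\chi^2_{p-1},
\qquad
D_t:=\ell_1(t)-Z_{11}-t .
\]
Applying~(\ref{pyth}) to $H=Z+t\,ee'$ gives
\begin{equation}
\label{same}
U+D_t^2=\sum_{j=2}^p\big(\ell_1(t)-\ell_j(t)\big)^2\,w_{j1}(t)^2 .
\end{equation}
We can now state the main result.

\begin{Theor}
\label{th:main}
Let $v>0$ and let $(r_n)$ be a bounded positive sequence. In the Gaussian model~(\ref{model}) with $\theta_1=\theta_1^0$, the following hold.
\begin{itemize}
\item[(a)] $\QH\tod\chi^2_{p-1}$.
\item[(b)] If $t_n\to\infty$, then $\QA=\QH+\oP(1)$, so that $\QA\tod\chi^2_{p-1}$.
\item[(c)] If $t_n\to t\in[0,\infty)$, then $(\QH,\QA)\tod(U,\,U+D_t^2)$. In particular, $\QA$ converges weakly to the right-hand side of~(\ref{same}).
\end{itemize}
\end{Theor}

Part (a) is Theorem~3.1 of PRV. Part (b) contains their Theorem~3.2(i)--(ii), and part (c), with $t=v$ and $t=0$, contains their Theorem~3.2(iii) and (iv).

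PRV proved that Anderson's test overrejects when $p=2$ in regime (iv), by computing densities, and they observed overrejection in the other cases by simulating the right-hand side of~(\ref{same}). The left-hand side explains it: the limit is a $\chi^2_{p-1}$ variable plus a square.

\begin{Corol}
\label{cor}
In the setting of Theorem~\ref{th:main}, let $\alpha\in(0,1)$ and $t_n\to t\in[0,\infty)$.
\begin{itemize}
\item[(a)] $D_t>0$ almost surely, so that $\QA-\QH$ is not $\oP(1)$.
\item[(b)] The null rejection probability of Anderson's test converges to a limit $R_p(t)>\alpha$. This limit is non-increasing in $t$, and $R_p(t)\to1$ as $p\to\infty$ for fixed $t$ and $\alpha$.
\item[(c)] {\rm(PRV, Corollary 3.1.)} If $p=2$ and $t=0$, then $\QA\tod4\chi^2_1$.
\end{itemize}
\end{Corol}

\section{Non-null and optimality results}
\label{sec:nonnull}

Lemmas~\ref{lem:det} and~\ref{lem:clt} do not assume the null hypothesis, so they also give local powers, without Le Cam's third lemma. Following PRV, consider unit vectors $\theta_{1n}=e+\nu_n\tau_n$ with $(\tau_n)$ bounded, where $\nu_n=1/(\sqrt n\,r_n)$ in regimes (i)--(ii) and $\nu_n=1$ in regimes (iii)--(iv). Let $\Lambda_n$ be the log-likelihood ratio of $\theta_1=\theta_{1n}$ to $\theta_1=e$. Let $\lambda:=\lim\lambda_n$, which is $1+v$ in regime (i) and $1$ otherwise. The next theorem gathers the limits in Theorems~4.1--4.3 of PRV. Its part (a) is a direct calculation there too, and is included for completeness.

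\begin{Theor}
\label{th:nonnull}
(a) Under $\theta_1=e$,
\[
\Lambda_n=\oP(1)+
\begin{cases}
\tau_n'\Delta_n-\frac12\tau_n'\Gamma\tau_n & \text{in regimes (i)--(ii)},\\[1mm]
v\,\tau_n'E_n(e+\frac12\tau_n)-\frac{v^2}2\big(\|\tau_n\|^2-\frac14\|\tau_n\|^4\big) & \text{in regime (iii)},\\[1mm]
0 & \text{in regime (iv)},
\end{cases}
\]
where $\Gamma:=(v^2/\lambda)\Pi$ and $\Delta_n:=(v/\lambda)b_n\tod\mathcal N(0,\Gamma)$. In regime (iii), if $\tau_n\to\tau$, then $\tau_n'E_n(e+\frac12\tau_n)\tod\mathcal N(0,\|\tau\|^2-\frac14\|\tau\|^4)$.

(b) Under $\theta_1=\theta_{1n}$ with $\tau_n\to\tau$, the limit law of $\QH$ is non-central $\chi^2_{p-1}$. The non-centrality parameter is $v^2\|\tau\|^2/\lambda$ in regimes (i)--(ii), $\frac{v^2}{16}\|\tau\|^2(4-\|\tau\|^2)(2-\|\tau\|^2)^2$ in regime (iii), and $0$ in regime (iv).
\end{Theor}

In regimes (i)--(ii), part (a) is local asymptotic normality, and~(\ref{sandwich}) gives $\QH=\Delta_n'\Gamma^-\Delta_n+\oP(1)$ under the null hypothesis, where $\Gamma^-=(\lambda/v^2)\Pi$. These are the two facts from which PRV conclude, by standard Le Cam theory, that the test based on $\QH$ is locally asymptotically maximin.

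\section{Extension to the elliptical case}
\label{sec:ell}

Now let $X_{ni}=\Sigma_n^{1/2}Y_i$, where the $Y_i$ are i.i.d.\ with a spherically symmetric density, covariance matrix $I_p$ and finite fourth moments. Define the kurtosis $\kappa$ and its estimator by
\[
1+\kappa=\frac{{\rm E}\|Y_1\|^4}{p(p+2)},
\qquad
1+\hat\kappa=\frac1{np(p+2)}\sum_{i=1}^n\big\{(X_{ni}-\bar X_n)'S_n^{-1}(X_{ni}-\bar X_n)\big\}^2 .
\]
The pseudo-Gaussian statistics are $\QA^\dagger=\QA/(1+\hat\kappa)$ and $\QH^\dagger=\QH/(1+\hat\kappa)$. For them, the only effect of kurtosis is to rescale the spike.

\begin{Theor}
\label{th:ell}
In this model, $\hat\kappa\to\kappa$ in probability, and Theorem~\ref{th:main} holds for $(\QH^\dagger,\QA^\dagger)$ with $D_t$ replaced by $D_{t/\sqrt{1+\kappa}}$.
\end{Theor}

This contains Theorem~5.1 of PRV, and it shows that the test based on $\QA^\dagger$ also overrejects whenever $t_n$ has a finite limit.

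\section{Wrap up and perspectives}
\label{sec:wrap}

The contrast between the two tests comes down to the null expansion $\QA=\QH+d_n^2/\lambda_n+\oP(1)$. The first term has the same limit for all spikes. The second is negligible when the eigenvalue gap dominates the sampling noise, and not otherwise.

The argument does not recover the eigenvalue and eigenvector limits of PRV, which are of interest in their own right. Also, the bounds~(\ref{sandwich}) are asymptotically tight only when $\hat\lambda_2/\hat\lambda_p\to1$ in probability. Several spikes, or a dimension comparable to $n$, would call for a finer comparison.

\appendix

\section{Proofs for Section~\ref{sec:prelim}}
\label{app:A}

\begin{proof}[\bf Proof of Lemma~\ref{lem:det}]
Let $g_j:=\sqrt n(\hat\lambda_1-\hat\lambda_j)$ and $\pi_j:=(\hat\theta_j'e)^2$. Since $\sum_{j=1}^p\pi_j=1$, and since $\tilde\theta_2,\ldots,\tilde\theta_p$ are orthogonal to $e$,
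\[
\QA=n\sum_{j=1}^p\Big(\frac{\hat\lambda_1}{\hat\lambda_j}+\frac{\hat\lambda_j}{\hat\lambda_1}-2\Big)\pi_j
=\sum_{j=2}^p\frac{g_j^2\pi_j}{\hat\lambda_1\hat\lambda_j},
\qquad
\QH=\sum_{j=2}^p\frac{(\tilde\theta_j'b_n)^2}{\hat\lambda_1\hat\lambda_j}.
\]
The numerators add up to $\|b_n\|^2+d_n^2$ for $\QA$, by~(\ref{pyth}), and to $\|b_n\|^2$ for $\QH$, because $b_n\perp e$. The denominators lie between $\hat\lambda_1\hat\lambda_p$ and $\hat\lambda_1\hat\lambda_2$. This proves~(\ref{sandwich}). By~(\ref{pyth}) again, $g_2d_n=\sum_{j\ge2}g_2g_j\pi_j\le\sum_{j\ge2}g_j^2\pi_j=\|b_n\|^2+d_n^2$, which is~(\ref{gap}).
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:clt}]
The vectors $\Sigma_n^{-1/2}X_{ni}$ are independent and standard normal. Hence $Z_n$ has the law of $n^{-1/2}\sum_{i=1}^n(Y_iY_i'-I_p)-\sqrt n\,\bar Y_n\bar Y_n'$ for a single i.i.d.\ standard normal sequence $(Y_i)$. The last term is $\OP(n^{-1/2})$. The entries of $Y_1Y_1'$ on and above the diagonal are uncorrelated, with variances $2$ and $1$ respectively, so the central limit theorem gives $Z_n\tod Z$. As $(\Sigma_n)$ is bounded, $E_n=\OP(1)$. The last claim is Weyl's inequality for $S_n$ and $\Sigma_n$.
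\end{proof}

\section{Proofs for Section~\ref{sec:null}}
\label{app:B}

\begin{proof}[\bf Proof of Theorem~\ref{th:main}]
Here $\Sigma_n={\rm diag}(\lambda_n,1,\ldots,1)$, so that
\begin{equation}
\label{bd}
b_n=\Pi E_ne=\sqrt{\lambda_n}\,\Pi Z_ne,
\qquad
d_n=\sqrt n(\hat\lambda_1-\lambda_n)-e'E_ne .
\end{equation}
By Lemma~\ref{lem:clt}, both are $\OP(1)$, and $\hat\lambda_1\hat\lambda_j/\lambda_n\to1$ in probability for $j\ge2$. Therefore~(\ref{sandwich}) yields
\begin{equation}
\label{key}
\QH=\|\Pi Z_ne\|^2+\oP(1),
\qquad
\QA=\|\Pi Z_ne\|^2+d_n^2/\lambda_n+\oP(1).
\end{equation}

(a) This follows from~(\ref{key}) and $Z_n\tod Z$.

(b) By Lemma~\ref{lem:clt}, $\sqrt n(\hat\lambda_1-\hat\lambda_2)=t_n+\OP(1)\to\infty$ in probability. The right-hand side of~(\ref{gap}) is $\OP(1)$, so $d_n=\oP(1)$, and~(\ref{key}) gives the claim.

(c) Now $\lambda_n\to1$ and $\Sigma_n\to I_p$, so that
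\[
H_n:=\sqrt n(S_n-I_p)=E_n+t_n\,ee'=Z_n+t\,ee'+\oP(1).
\]
We have $d_n=\lambda_{\max}(H_n)-e'H_ne$, and the largest eigenvalue $\lambda_{\max}$ is continuous by Weyl's inequality. Hence $(\|\Pi Z_ne\|^2,d_n)\tod(U,D_t)$, and~(\ref{key}) gives the claim.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
(a) Let $A:=Z-Z_{11}ee'$ and $m(x):=\lambda_{\max}(A-x\Pi)$, so that $D_t=m(Z_{11}+t)$. Almost surely, $(A-x\Pi)e=\Pi Ze$ is non-zero and orthogonal to $e$. A leading unit eigenvector $w$ of $A-x\Pi$ therefore has $\Pi w\ne0$, and for $y<x$,
\[
m(y)\ge w'(A-y\Pi)w=m(x)+(x-y)\|\Pi w\|^2>m(x).
\]
Thus $m$ is strictly decreasing. Since $m(x)\ge e'Ae=0$ for all $x$, it is also strictly positive.

(b) Write $q:=\chi^2_{p-1,1-\alpha}$. Given $A$, the variable $U+D_t^2$ is a strictly decreasing function of the normal variable $Z_{11}+t$, which is independent of $A$. Its law thus has no atoms, so the rejection probability tends to $R_p(t):={\rm P}[U+D_t^2>q]$, and this is non-increasing in $t$.

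Let $u:=\Pi Ze/\sqrt U$. Evaluating the quadratic form of $A-(Z_{11}+t)\Pi$ at the unit vector $(e+u)/\sqrt2$ gives
\[
D_t\ge\sqrt U+N-t/2,\qquad N:=(u'Zu-Z_{11})/2 .
\]
Given $\Pi Ze$, the variables $u'Zu$ and $Z_{11}$ are independent $\mathcal N(0,2)$. So $N$ is standard normal and independent of $U$, and
\[
R_p(t)\ge{\rm P}[U>q]+{\rm P}[U\le q]\,{\rm P}[N>\sqrt q+t/2]>\alpha .
\]
As $p\to\infty$, we have $q/p\to1$, while $\{U+(\sqrt U+N-t/2)_+^2\}/p\to2$ in probability. Hence $R_p(t)\to1$.

(c) The variables $(Z_{11}-Z_{22})/2$ and $Z_{21}$ are independent standard normal. Write them as $\rho\cos\varphi$ and $\rho\sin\varphi$, with $\varphi$ uniform on $(0,2\pi)$ and independent of $\rho\ge0$. Then $\ell_1(0)=(Z_{11}+Z_{22})/2+\rho$, so $D_0=\rho(1-\cos\varphi)$ and $U+D_0^2=4\rho^2\sin^2(\varphi/2)$. This has the law of $4\rho^2\sin^2\varphi=4Z_{21}^2$.
\end{proof}

\section{Proofs for Section~\ref{sec:nonnull}}

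\begin{proof}[\bf Proof of Theorem~\ref{th:nonnull}]
Put $h_n:=\nu_n\tau_n$. Since $e+h_n$ is a unit vector,
\[
c_n:=e'\theta_{1n}=1-\tfrac12\|h_n\|^2,
\qquad
\|\Pi h_n\|^2=1-c_n^2=\|h_n\|^2-\tfrac14\|h_n\|^4 .
\]
We have $t_nh_n=v\tau_n$ in regimes (i)--(iii) and $t_nh_n\to0$ in regime (iv). In regimes (i)--(ii), moreover, $h_n\to0$ and $e'\tau_n=-\nu_n\|\tau_n\|^2/2\to0$.

(a) For a unit vector $\theta$, the matrix $I_p+r_nv\,\theta\theta'$ has determinant $\lambda_n$ and inverse $I_p-(r_nv/\lambda_n)\theta\theta'$. Hence
\[
\Lambda_n=\frac{\sqrt n\,t_n}{2\lambda_n}\big(\theta_{1n}'M_n\theta_{1n}-e'M_ne\big),
\qquad
M_n:=\frac1n\sum_{i=1}^nX_{ni}X_{ni}'=\Sigma_n+\frac{E_n}{\sqrt n}+\bar X_n\bar X_n' .
\]
The term $\bar X_n\bar X_n'=\OP(1/n)$ contributes $\OP(t_n\|h_n\|/\sqrt n)=\oP(1)$. The other two give
\[
\Lambda_n=\frac{t_n}{\lambda_n}\,h_n'E_n\big(e+\tfrac12h_n\big)-\frac{t_n^2}{2\lambda_n}\|\Pi h_n\|^2+\oP(1).
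\]
The three expansions follow from the above facts on $h_n$, together with $E_n=\OP(1)$ and $b_n=\Pi E_ne$. The limit of $\Delta_n$ follows from~(\ref{bd}). In regime (iii), $\tau_n'E_n(e+\frac12\tau_n)\tod\tr(BZ)$ with $B=\frac12\{(e+\tau)(e+\tau)'-ee'\}$. This limit is centered normal with variance $2\tr B^2=1-\lim c_n^2=\|\tau\|^2-\frac14\|\tau\|^4$.

(b) Now $b_n=\Pi E_ne+t_nc_n\Pi h_n$. The matrix $\Sigma_n^{1/2}=I_p+(\sqrt{\lambda_n}-1)\theta_{1n}\theta_{1n}'$ differs from ${\rm diag}(\sqrt{\lambda_n},1,\ldots,1)$ by $O(r_n\|h_n\|)=O(n^{-1/2})$, so $\Pi E_ne=\sqrt{\lambda_n}\,\Pi Z_ne+\oP(1)$. By~(\ref{sandwich}) and Lemma~\ref{lem:clt},
\[
\QH=\big\|\Pi Z_ne+t_nc_n\Pi h_n/\sqrt{\lambda_n}\big\|^2+\oP(1).
\]
The deterministic shift is orthogonal to $e$. It tends to $v\tau/\sqrt\lambda$ in regimes (i)--(ii), to $v(1-\frac12\|\tau\|^2)\Pi\tau$ in regime (iii), and to $0$ in regime (iv). The squared norms of these limits are the stated parameters.
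\end{proof}

\section{Proofs for Section~\ref{sec:ell}}

\begin{proof}[\bf Proof of Theorem~\ref{th:ell}]
By affine invariance, $\hat\kappa$ may be computed from $Y_1,\ldots,Y_n$. It is a fixed polynomial in their empirical moments of order at most four and in the entries of their inverse sample covariance matrix. The law of large numbers then gives $\hat\kappa\to\kappa$ in probability.

Let $s:=\sqrt{1+\kappa}$. The direction of $Y_1$ is uniform and independent of $\|Y_1\|$, so the fourth moments of $Y_1$ are $s^2$ times those of a standard normal vector. The proof of Lemma~\ref{lem:clt} thus applies, with $Z$ replaced by a centered Gaussian symmetric matrix $Z^\kappa$ such that, for symmetric $B$,
\[
{\rm Var}[\tr(BZ^\kappa)]={\rm Var}[Y_1'BY_1]=2s^2\tr B^2+\kappa(\tr B)^2 .
\]
Taking $\tr B=0$ shows that the traceless parts of $Z^\kappa$ and $sZ$ have the same law. The proof of Theorem~\ref{th:main} uses Gaussianity only through Lemma~\ref{lem:clt}, and its limits are now expressed through the pair
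\[
\big(\|\Pi Z^\kappa e\|^2,\ \lambda_{\max}(Z^\kappa+t\,ee')-Z^\kappa_{11}-t\big).
\]
This pair does not change when a multiple of $I_p$ is added to $Z^\kappa$. We may therefore replace $Z^\kappa$ by $sZ$, which turns it into $(s^2U,\,sD_{t/s})$. Dividing both statistics by $1+\hat\kappa=s^2+\oP(1)$ completes the proof.
\end{proof}

\end{document}
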